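\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\Sph{{\bf S}}
\def\Mer{{\cal M}}
\def\Lon{{\cal L}}
\def\br{\mathop{\rm br}\nolimits}


\begin{document}

\title{The bridge number of (1,1)-knots\\ and of tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bridge number of every $(1,1)$-knot in $\Sph^3$. Such a knot
is represented by a word in a rank two free subgroup of the mapping class group
of the twice punctured torus. We prove that its bridge number is one more than
the number of matched pairs in a string of brackets read off from this word.
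Together with a recursion of Cho and McCullough, this gives the bridge number of
every tunnel number one knot. We also show that all the values left possible by
their estimates do occur.\\
\\ {\it Mathematics Subject Classification 2020:} Primary 57K10; Secondary
57K20, 20E08.
\end{abstract}

\section{Introduction and preliminaries} \label{intro}

Many invariants of $(1,1)$-knots can be extracted from a pair of curves on a
twice punctured torus, and for this reason these knots are a standard testing
ground in low-dimensional topology (see \cite{CM, GMM, GLV, LN, Ni}). Their knot
Floer homology, for instance, is computed by counting bigons. No comparable
description has been available for one of the oldest knot invariants, the bridge
number.

We recall the definitions. A family of disjoint arcs properly embedded in a
handlebody is {\it trivial\/} if the arcs are simultaneously parallel into the
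boundary, and a ball with $n$ such arcs is a {\it trivial $n$-string tangle}.
The {\it bridge number\/} $\br(K)$ of a knot $K\subset\Sph^3$ is the least $n$
such that $(\Sph^3,K)$ is the union of two trivial $n$-string tangles. The knot
is a {\it $(1,1)$-knot\/} if
$$(\Sph^3,K)=(H,A)\cup(H',A'),$$
where $H,H'$ are solid tori and $A,A'$ are trivial arcs. It has {\it tunnel
number one\/} if its exterior becomes a handlebody after drilling out one arc,
called a tunnel. Every $(1,1)$-knot has this property.

The bridge numbers of torus knots were found by Schubert \cite{Sc}. They are also
known for certain twisted torus knots with sufficiently many twists \cite{BTZ}
and for twist positive L-space knots \cite{KM}, and the torsion of knot Floer
homology gives a general lower bound \cite{JMZ}. The closest work to ours is that
of Cho and McCullough \cite{CMc2}, which builds on the levelling theorem of Goda,
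Scharlemann and Thompson \cite{GST}. Every tunnel is produced by a unique
sequence of cabling operations, the first $r$ of which give $(1,1)$-knots. Cho
and McCullough prove that the bridge number obeys a Fibonacci type recursion
after these $r$ steps, and that each of the first $r$ steps raises it by $0$ or
by $1$. This confines the bridge number to an explicit finite list, but does not
say which entry is the right one. To our knowledge, the problem of computing the
bridge number of an arbitrary $(1,1)$-knot, and hence of an arbitrary tunnel
number one knot, has remained open.

In this paper we solve this problem. Our starting point is the representation of
Cattabriga and Mulazzani \cite{CM}, which encodes a $(1,1)$-knot by an element
$w$ of the free group $F$ of rank two obtained by sliding one puncture around the
torus. In Section \ref{trees} we let $F$ act on two trees of curves, one for each
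solid torus; these are instances of the trees of Kent, Leininger and Schleimer
\cite{KLS}. In Section \ref{disks} we relate distances in the trees to meridian
disks and construct bridge spheres. In Section \ref{bridge} we prove that the
knot with diagram $(m,l)$ has bridge number
$$1+\min\{\,d(m,m')+d(l,l')\ :\ m'\hbox{ and }l'\hbox{ meet exactly once}\,\}.$$
In Section \ref{words} we turn this into a rule which computes the bridge number
from $w$ in linear time. In Section \ref{tunnels} we deduce the bridge number of
every tunnel number one knot, and we show that every entry of the list of
\cite{CMc2} is attained.

Throughout, a meridian disk of a solid torus is any properly embedded disk with
essential boundary, and it is allowed to meet the knot. Curves and disks are not
distinguished from their isotopy classes.

\section{$\mathbf{(1,1)}$-knots and trees of curves} \label{trees}

Fix a genus one Heegaard splitting $\Sph^3=H\cup H'$, with Heegaard torus $T$,
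and two punctures $P_1,P_2\in T$. Curves are simple, closed, and taken up to
isotopy in $T-\{P_1,P_2\}$. A curve is a {\it meridian\/} if it bounds a meridian
disk of $H$, and a {\it longitude\/} if it bounds a meridian disk of $H'$.

Two disjoint meridians cut $T$ into two annuli. They are distinct exactly when
each annulus contains one puncture, and in this case we call them {\it adjacent}.
Let $\Mer$ be the graph of meridians defined by this relation, and let $\Lon$ be
the analogous graph of longitudes. The distance in either graph is denoted by
$d$.

A {\it diagram\/} is a pair $(m,l)$ consisting of a meridian and a longitude. It
determines a $(1,1)$-knot $K(m,l)=A\cup A'$, where $A\subset H$ and
$A'\subset H'$ are the trivial arcs from $P_1$ to $P_2$ which miss disks bounded
by $m$ and $l$ respectively. The diagram is {\it trivial\/} if $m$ and $l$ meet
transversely in exactly one point. By \cite{Ha}, $K(m,l)$ is the trivial knot if
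and only if the diagram is trivial. (This also follows from \cite{GMM}, since the
rank of knot Floer homology is the minimal intersection number of $m$ and $l$.)

We now recall what we need from \cite{CM}. Let $\beta,\gamma$ be adjacent
meridians, let $\alpha$ be a longitude meeting each of them once, and write $t_c$
for the right-handed Dehn twist about a curve $c$. Put
$$y=t_\beta t_\gamma^{-1},\qquad \eta=y^{-1}(\alpha),\qquad
x=t_\eta t_\alpha^{-1}.$$
The maps $x$ and $y$, called $\tau_l$ and $\tau_m$ in \cite{CM}, slide $P_2$
along a longitude and along a meridian. They freely generate the kernel $F$ of
the natural map $\Omega$ from the pure mapping class group of $(T,\{P_1,P_2\})$
to $SL(2,\mathbb Z)$, and sliding $P_2$ identifies $F$ with $\pi_1(T-P_1,P_2)$
(see \cite{Bi}). Every $(1,1)$-knot in $\Sph^3$ has a {\it standard
representation\/}: it is obtained from an attaching map
$w\,t_\beta t_\alpha t_\beta$ with $w\in F$. Since $t_\beta t_\alpha t_\beta$
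sends $\beta$ to $\alpha$, this says that it is the knot
$$K_w=K(\beta,w(\alpha)).$$

The longitudes $\alpha,\eta$ are adjacent, and each of them meets each of
$\beta,\gamma$ once. The map $y$ fixes $\beta$ and $\gamma$, the map $x$ fixes
$\alpha$ and $\eta$, and
\begin{equation}\label{neighbours}
\gamma=x^{-1}(\beta),\qquad \eta=y^{-1}(\alpha).
\end{equation}
For the first equality, use $t_at_b(a)=b$ for curves $a,b$ meeting once:
$$x(\gamma)=y^{-1}t_\alpha y\,t_\alpha^{-1}(\gamma)
=y^{-1}t_\alpha y\,t_\gamma(\alpha)=y^{-1}t_\alpha t_\beta(\alpha)=\beta.$$

The next statement is a case of the description of the fibres of the forgetful
map between curve complexes given in \cite{KLS}. We include the argument.

\begin{proposition} \label{tree}
The graphs $\Mer$ and $\Lon$ are trees. The edges of $\Mer$ correspond
bijectively to the cosets of $\langle y\rangle$ in $F$, by
$g\langle y\rangle\mapsto\{g(\beta),g(\gamma)\}$. The edges of $\Lon$ correspond
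bijectively to the cosets of $\langle x\rangle$, by
$g\langle x\rangle\mapsto\{g(\alpha),g(\eta)\}$.
\end{proposition}
\begin{proof}
We treat $\Mer$. Give $T-P_1$ a complete hyperbolic metric and choose a lift $p$
of $P_2$ to the universal cover. Let $\cal B$ be the tree dual to the lifts of
$\beta$. The group $F=\pi_1(T-P_1,P_2)$ acts on $\cal B$ without inversions, with
one orbit of vertices, one orbit of edges, and infinite cyclic edge stabilizers.

Any meridian $m$ is isotopic to $\beta$ in $T-P_1$. So its lifts have the same
ideal endpoints as those of $\beta$, and their complementary regions are indexed
by the vertices of $\cal B$. Let $\theta(m)$ be the index of the region
containing $p$. The map $\theta$ is $F$-equivariant. The action of $F$ on
meridians is transitive, because after an isotopy of $T-P_1$ taking $m$ to
$\beta$ we can return $P_2$ to its place without crossing $\beta$. The stabilizer
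of $\theta(\beta)$ consists of the loops in $T-P_1-\beta$, and sliding $P_2$
along these fixes $\beta$. Hence $\theta$ is a bijection on vertices.

If $m,m'$ are adjacent, the annulus between them which contains $P_2$ lifts to
disjoint strips, and exactly one strip contains $p$. Thus $\theta(m),\theta(m')$
span an edge. As $\cal B$ has a single orbit of edges, $\theta$ is an isomorphism
of graphs. Finally, the stabilizer of the edge $\{\beta,\gamma\}$ is cyclic and
contains $y$, which is not a proper power. So it equals $\langle y\rangle$.
\end{proof}

\begin{lemma} \label{trivialdiagrams}
The trivial diagrams are the pairs $(u(\beta),u(\alpha))$ with $u\in F$.
\end{lemma}
\begin{proof}
If $(m',l')$ is trivial, the complement of $m'\cup l'$ is a disk containing both
punctures. So some orientation-preserving homeomorphism $u$ fixes the punctures
and takes $(\beta,\alpha)$ to $(m',l')$. It preserves both slopes, whence
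$\Omega(u)=\pm I$. The map $(t_\alpha t_\beta)^3$ fixes $\alpha$ and $\beta$ and
has image $-I$, so we can arrange that $u\in F$. The converse is clear.
\end{proof}

\section{Meridian disks and bridge spheres} \label{disks}

The purpose of this section is to interpret the distance in $\Mer$ as a number of
intersections with the knot. Let $m$ be a meridian and let $A\subset H$ be the
corresponding trivial arc. Everything holds equally for $\Lon$ and $(H',A')$.

\begin{lemma} \label{lower}
If a meridian disk $\Delta$ of $H$ meets $A$ transversely in $n$ points, then
$d(m,\partial\Delta)\le n$.
\end{lemma}
\begin{proof}
Choose a disk $E\subset H$ with $\partial E=A\cup\delta$, where $\delta=E\cap T$
is an arc disjoint from $m$. Make $\Delta$ transverse to $E$. We use induction on
the number of components of $\Delta\cap E$. If there are none, $m$ and
$\partial\Delta$ are curves of the same slope in the once punctured torus
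$T-\delta$, so they coincide.

If $\Delta\cap E$ contains circles, surger $\Delta$ along one which is innermost
in $E$ and discard the resulting sphere. This does not change $\partial\Delta$ or
increase $n$, and the inductive hypothesis applies.

Otherwise, some arc of $\Delta\cap E$ cuts off a disk $E_0\subset E$ whose
interior misses $\Delta$ and which contains at most one puncture. There are three
cases, and in each of them the operation described lowers the number of
components.
\begin{itemize}
\item[i)] Both ends of the arc are on $A$. Pushing $\Delta$ across $E_0$ lowers
$n$ by two and leaves $\partial\Delta$ unchanged.
\item[ii)] One end is on $A$ and the other is on $\delta$. Pushing $\Delta$
across $E_0$ lowers $n$ by one. It moves $\partial\Delta$ across a puncture,
hence to an adjacent meridian.
\item[iii)] Both ends are on $\delta$. Boundary compression along $E_0$ gives
disks $\Delta_1,\Delta_2$, meeting $A$ in $n_1$ and $n_2$ points with
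$n_1+n_2=n$. The curves $\partial\Delta,\partial\Delta_1,\partial\Delta_2$ can be
made disjoint so as to bound a pair of pants without punctures. By homology
modulo two, one of the new curves, say $\partial\Delta_1$, is a meridian, and the
other bounds a disk $Q\subset T$. If $Q$ contains no puncture or both punctures,
then one of the annuli between $\partial\Delta$ and $\partial\Delta_1$ contains
none, and these meridians coincide. If $Q$ contains exactly one puncture, they
are adjacent; but then $\Delta_2$ separates the ends of $A$, so $n_2\ge1$. Either
way $d(\partial\Delta,\partial\Delta_1)\le n_2$, while
$d(m,\partial\Delta_1)\le n_1$ by induction.
\end{itemize}
The inequality follows in all cases.
\end{proof}

\begin{lemma} \label{slabs}
Let $m',m''$ be adjacent meridians and let $n=d(m,m')$. Then $m'$ and $m''$ bound
disjoint meridian disks which cut $(H,A)$ into two trivial $(n+1)$-string
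tangles.
\end{lemma}
\begin{proof}
Call a meridian disk {\it $n$-good\/} if it meets $A$ in $n$ points and cutting
$(H,A)$ along it gives a trivial $(n+1)$-string tangle. The disk bounded by $m$
is $0$-good.

Let $\Delta$ be $n$-good and let $m''$ be adjacent to $\partial\Delta$. Choose
one of the two annuli $R\subset T$ between these curves, and push $\Delta\cup R$
slightly off itself into $H$, keeping its boundary $m''$ fixed. We obtain a
meridian disk $\Delta''$, disjoint from $\Delta$, which meets $A$ in $n+1$
points. The disks $\Delta,\Delta''$ cut $H$ into two balls. The ball $B_1$
between $\Delta\cup R$ and $\Delta''$ is a product containing $n+1$ vertical
strings. The other ball $B_2$ is obtained from $H$ cut along $\Delta$ by removing
a collar of part of the boundary. So both are trivial $(n+1)$-string tangles.

Cutting $H$ along $\Delta''$ alone gives $B_1\cup_\Delta B_2$. Now $B_1$ is the
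boundary connected sum of a collar of $\Delta$ and a trivial one-string tangle.
Hence this union is a trivial $(n+2)$-string tangle, and $\Delta''$ is
$(n+1)$-good. By induction along the path from $m$ to $m'$, the curve $m'$ bounds
an $n$-good disk, and one more application of the construction proves the lemma.
\end{proof}

These disks can be assembled into bridge spheres. The case $l'=l$ of the
following inequality corresponds to the bound by the number of cablings in
\cite{CMc2}.

\begin{proposition} \label{upper}
If $(m',l')$ is a trivial diagram, then
$$\br(K(m,l))\le 1+d(m,m')+d(l,l').$$
\end{proposition}
\begin{proof}
Write $(m',l')=(u(\beta),u(\alpha))$ and put $m''=u(\gamma)$, $l''=u(\eta)$. The
four curves cut $T$ into four squares. For $i=1,2$, let $R_i$ be the annulus
between $m'$ and $m''$ which contains $P_i$, and let $R_i'$ be the annulus
between $l'$ and $l''$ which contains $P_i$.

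Lemma \ref{slabs} splits $H$ into balls $B_1,B_2$ with $B_i\cap T=R_i$, and $H'$
into balls $B_1',B_2'$ with $B_i'\cap T=R_i'$. These are trivial tangles with
$d(m,m')+1$ and $d(l,l')+1$ strings respectively. The intersection
$B_i\cap B_i'=R_i\cap R_i'$ is a square containing the single puncture $P_i$. The
union of two trivial tangles along a once punctured disk is a trivial tangle, in
which two of the strings have been joined. Thus $B_1\cup B_1'$ and $B_2\cup B_2'$
are complementary trivial tangles with $1+d(m,m')+d(l,l')$ strings each.
\end{proof}

\section{The bridge number} \label{bridge}

We now show that the best of the spheres just constructed is a minimal bridge
sphere. For this we use the language of \cite{CMc1}, which we briefly review.

Let $N\subset\Sph^3$ be a genus two handlebody whose exterior is a handlebody. A
non-separating disk $D\subset N$ is regarded as the cocore of a tunnel for the
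knot $K_D$, the core of the solid torus obtained by cutting $N$ along $D$. The
disk is {\it primitive\/} if $K_D$ is trivial or, equivalently, if $\partial D$
meets the boundary of some disk in the exterior of $N$ exactly once.

Consider the graph whose vertices are the pairs and the triples of disjoint,
non-parallel, non-separating disks in $N$, each triple being joined to the pairs
it contains. This graph is a tree. The vertices containing a given disk $D$ span
a subtree ${\cal T}_D$. The vertices consisting of primitive disks span a subtree
${\cal T}_0$, which meets ${\cal T}_D$ exactly when $D$ is primitive (see
\cite{Ch, CMc1}).

If $D$ is not primitive, the shortest path from ${\cal T}_D$ to ${\cal T}_0$
starts at a triple $\{D,D_1,D_2\}$ and continues to $\{D_1,D_2\}$, the {\it
principal pair\/} of $D$. If $\Pi$ is a primitive disk disjoint from $D$, then
${\cal T}_\Pi$ meets both subtrees, and so contains this path. Therefore:
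\begin{equation}\label{principal}
\hbox{\it every primitive disk disjoint from $D$ belongs to its principal pair.}
\end{equation}

The following result is the levelling theorem of \cite{GST}, combined with the
Tunnel Leveling Addendum of \cite{CMc2}. The two alternatives arise when the
tunnel is levelled as an arc and as an eyeglass, respectively.

\begin{theorem}[\cite{GST, CMc2}] \label{levelling}
Let $D$ be a non-primitive disk with principal pair $\{D_1,D_2\}$. Then one of
the following holds.
\begin{itemize}
\item[(a)] $\br(K_D)=\br(K_{D_1})+\br(K_{D_2})$.
\item[(b)] After an isotopy of $\Sph^3$, the knot $K_D$ is in minimal bridge
position and $N$ is a regular neighbourhood of a graph $K_D\cup e\cup c$. Here
$c$ is a circle disjoint from $K_D$ whose meridian disk is $D$, $e$ is an arc
joining $c$ to $K_D$, and $e\cup c$ lies in a level sphere.
\end{itemize}
\end{theorem}

Our main result reads as follows.

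\begin{theorem} \label{main}
For every diagram $(m,l)$,
$$\br(K(m,l))=1+\min\,\bigl(d(m,m')+d(l,l')\bigr),$$
where the minimum is taken over all trivial diagrams $(m',l')$.
\end{theorem}
\begin{proof}
Denote the right-hand side by $f(m,l)$, and put $K=K(m,l)$ and $b=\br(K)$. By
Proposition \ref{upper}, it is enough to prove $f(m,l)\le b$. We use induction on
$b$. If $b=1$, the diagram is trivial and $f(m,l)=1$. Assume $b\ge2$.

Let $N$ be the union of $H$ and a tubular neighbourhood of $A'$ in $H'$, and let
$\Pi$ be the cocore of this tube. The exterior of $N$ is a handlebody, and $\Pi$
is primitive, since $K_\Pi$ is the core of $H$. A disk of $N$ disjoint from $\Pi$
lies in $H$. If its boundary is inessential in $T$, it is trivial, parallel to
$\Pi$ or separating, according as it encloses zero, one or two punctures. So the
remaining non-separating disks disjoint from $\Pi$ are the meridian disks
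$D_{m'}$ of $H$, one for each meridian $m'$, and $K_{D_{m'}}=K(m',l)$.

The disk $D=D_m$ is not primitive. By (\ref{principal}), its principal pair is
$\{\Pi,D_{m_1}\}$ for some meridian $m_1$ adjacent to $m$. Clearly
\begin{equation}\label{step}
f(m,l)\le f(m_1,l)+1.
\end{equation}
Apply Theorem \ref{levelling} to $D$.

In case (a) we have $\br(K(m_1,l))=b-1$. Then $f(m_1,l)\le b-1$ by induction, and
(\ref{step}) completes the proof.

In case (b), let $S$ be the level sphere containing $e\cup c$. After a small
perturbation $S$ is transverse to $K$, and it meets $K$ in at most $2b$ points,
one of which is the endpoint of $e$. Let $\Pi'$ be the meridian disk of $N$ dual
to the loop $K$ of the graph. It is disjoint from $D$, and it is primitive
because $K_{\Pi'}=c$ lies in a sphere. By (\ref{principal}), either
$\Pi'=D_{m_1}$ or $\Pi'=\Pi$.

If $\Pi'=D_{m_1}$, then $K(m_1,l)$ is trivial, and (\ref{step}) gives
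$f(m,l)\le2\le b$.

Suppose that $\Pi'=\Pi$. The $(1,1)$-decomposition and its diagram are determined
up to isotopy by $N$, $\Pi$ and $D$, because $H$ is $N$ cut along $\Pi$, and $A'$
is the core of the removed handle. So we may take $H$ to be a thin regular
neighbourhood of $e\cup c$, with $A$ the short subarc of $K$ through the endpoint
of $e$, and with $m$ a small meridian of $c$ away from $e$. Then $S\cap H$ is an
annular neighbourhood of $e\cup c$ in $S$, and $m$ crosses each of its two
boundary curves exactly once. The rest of $S$ consists of two meridian disks of
$H'$, which together meet $A'$ in at most $2b-1$ points. One of them meets $A'$
in at most $b-1$ points; let $l'$ be its boundary. The diagram $(m,l')$ is
trivial, and $d(l,l')\le b-1$ by Lemma \ref{lower}. Hence $f(m,l)\le b$.
\end{proof}

\section{Computation from the standard representation} \label{words}

The minimum in Theorem \ref{main} is taken over an infinite set. In this section
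we evaluate it for the knot $K_w$, directly from the letters of $w$.

Write $w=s_1\cdots s_n$ as a reduced word in $x^{\pm1},y^{\pm1}$. We refer to
$0,1,\ldots,n$ as {\it positions\/}, and we put $g_k=s_1\cdots s_k$. A {\it
$y$-block\/} is a maximal interval of positions $[i,j]$, possibly with $i=j$,
such that $s_{i+1},\ldots,s_j$ are all equal to $y^{\pm1}$. It is {\it active\/}
if exactly one of the conditions
$$s_i=x,\qquad s_{j+1}=x^{-1}$$
holds, where a condition on $s_0$ or $s_{n+1}$ is understood to fail. The {\it
$x$-blocks\/} and the active $x$-blocks are defined by interchanging $x$ and $y$.
For each position $k$, let
\begin{eqnarray*}
L_k&=&\hbox{the number of active $y$-blocks contained in }[0,k-1],\\
R_k&=&\hbox{the number of active $x$-blocks contained in }[k+1,n].
\end{eqnarray*}

\begin{theorem} \label{formula}
The bridge number of the $(1,1)$-knot $K_w$ is
$$\br(K_w)=1+\min_{0\le k\le n}(L_k+R_k).$$
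\end{theorem}
\begin{proof}
The meridians $g_0(\beta),\ldots,g_n(\beta)$ form a walk in $\Mer$, which is
stationary at the letters $y^{\pm1}$. By (\ref{neighbours}), a letter $s_i=x$
crosses the edge corresponding to the coset $g_i\langle y\rangle$, and a letter
$s_{j+1}=x^{-1}$ crosses the edge corresponding to $g_j\langle y\rangle$. As the
word is reduced, $g_i$ and $g_j$ lie in the same coset if and only if $i$ and $j$
lie in the same $y$-block. By Proposition \ref{tree}, different $y$-blocks
therefore give different edges, and the edge of a block is crossed an odd number
of times precisely when the block is active. Since $\Mer$ is a tree, the geodesic
from $\beta$ to $w(\beta)$ consists of the edges of the active $y$-blocks. In the
same way, the geodesic from $\alpha$ to $w(\alpha)$ in $\Lon$ consists of the
edges of the active $x$-blocks. This applies to any reduced word.

Consider a trivial diagram $(u(\beta),u(\alpha))$, as in Lemma
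\ref{trivialdiagrams}, and let $g_k$ be the longest common initial segment of $u$
and $w$. A $y$-block of $w$ contained in $[0,k-1]$ is also a $y$-block of $u$,
with the same neighbouring letters. Hence $d(\beta,u(\beta))\ge L_k$. The reduced
word for $u^{-1}w$ ends with $s_{k+1}\cdots s_n$, so likewise
$$d(u(\alpha),w(\alpha))=d(\alpha,u^{-1}w(\alpha))\ge R_k.$$
By Theorem \ref{main}, $\br(K_w)\ge1+\min_k(L_k+R_k)$.

Conversely, fix $k$. The $y$-blocks of $g_k$ are those of $w$ contained in
$[0,k-1]$, together with a last one whose edge is $\{g_k(\beta),g_k(\gamma)\}$.
So one of the two ends of this edge is at distance $L_k$ from $\beta$. Similarly,
one of $g_k(\alpha),g_k(\eta)$ is at distance $R_k$ from $w(\alpha)$. These two
curves meet exactly once, and Proposition \ref{upper} gives
$\br(K_w)\le1+L_k+R_k$.
\end{proof}

The formula has a convenient reformulation. Write an opening bracket at the last
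position of each active $y$-block and a closing bracket at the first position of
each active $x$-block, putting the closing bracket first when the two share a
position. In any string of brackets, the number of matched pairs is the minimum,
over all ways of cutting the string in two, of the number of opening brackets
before the cut plus the number of closing brackets after it. Here this minimum is
$\min_k(L_k+R_k)$. Thus {\it $\br(K_w)-1$ is the number of matched pairs of
brackets.}

For example, $w=x^{-1}y^{-1}x^{-2}y^{-1}xyxyx$ has opening brackets at the
positions $0,2,3,7,9,10$ and closing brackets at $0,2,7,9$. The string is
$$)\ (\ )\ (\ (\ )\ (\ )\ (\ ($$
and it has three matched pairs, so $\br(K_w)=4$.

If only $x^{-1}$ and $y^{-1}$ occur in $w$, a $y$-block is active exactly when it
is followed by $x^{-1}$, and an $x$-block exactly when it is followed by
$y^{-1}$. This gives a simpler rule.

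\begin{corollary} \label{monotone}
Let $w$ be a word in $x^{-1}$ and $y^{-1}$. Let $a_k$ be the number of letters
$x^{-1}$ to the left of position $k$, and let $c_k$ be the number of letters
$y^{-1}$ to its right. Then
$$\br(K_w)=1+\min_k\,\bigl(a_k+\max(c_k-1,0)\bigr).$$
\end{corollary}

As a check, consider the torus knot of type $(p,q)$, with $0<p<q$. By \cite{CM},
it is $K_w$ for
$$w=\prod_{i=1}^{q}y^{\lfloor(i-1)p/q\rfloor-\lfloor ip/q\rfloor}x^{-1}.$$
If $a_k=j<q$, at most $\lfloor(j+1)p/q\rfloor\le j$ of the $p$ letters $y^{-1}$
lie to the left of $k$. So the minimum is $p-1$, attained at $k=0$, and we
recover Schubert's value $p$.

In general both curves of the diagram have to be moved. Take
$w=x^{-1}y^{-h}x^{-h}y^{-2}$ with $h\ge2$. Corollary \ref{monotone} gives
$\br(K_w)=3$. On the other hand, $L_k=0$ forces $R_k=h+1$, and $R_k=0$ forces
$L_k=h+1$. So, by the proof of Theorem \ref{formula}, a trivial diagram which
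keeps either $\beta$ or $w(\alpha)$ fixed gives no bound better than $h+2$.

\section{Tunnel number one knots} \label{tunnels}

We finish with the consequences for arbitrary tunnels. Let $D\subset N$ be a
non-primitive disk. Travelling along the shortest path from ${\cal T}_0$ to
${\cal T}_D$, we meet one new disk at each triple. These disks
$D^1,\ldots,D^s=D$ form the {\it cabling sequence\/} of $D$ \cite{CMc1}. Let $r$
be the largest index such that $D^r$ is disjoint from a primitive disk $\Pi$.

The subtree ${\cal T}_\Pi$ contains the path up to the triple at which $D^r$
appears, so $D^1,\ldots,D^r$ are all disjoint from $\Pi$. Cutting $N$ along $\Pi$
gives an unknotted solid torus $H$. The core of the removed handle is a trivial
arc in the complementary solid torus, because $\Pi$ is primitive. Hence, as in
the proof of Theorem \ref{main}, the knots $K_{D^j}$ with $j\le r$ have diagrams
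$(m_j,l)$ with a common longitude, and so have standard representations
$K_{w_j}$. A translation between the slope invariants of such a sequence and
words in the braid group of the torus is given in \cite{CMc3}.

If $s>r$, then $r\ge2$ and the principal pair of $D^{r+1}$ is $\{D^{r-1},D^r\}$.
In this case assign the vectors $(1,0)$ and $(0,1)$ to $D^{r-1}$ and $D^r$, and
assign to each later disk the sum of the vectors of its principal pair. Let
$(p,q)$ be the vector assigned to $D$. If $s=r$, put $(p,q)=(0,1)$.

\begin{theorem} \label{tunnelone}
With this notation, the bridge number of the tunnel number one knot $K_D$ is
$$\br(K_D)=p\,\br(K_{w_{r-1}})+q\,\br(K_{w_r}),$$
where the first term is omitted if $s=r$, and the bridge numbers on the right are
given by Theorem \ref{formula}.
\end{theorem}
\begin{proof}
Alternative (b) of Theorem \ref{levelling} provides a primitive disk disjoint
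from the tunnel, so it cannot hold for $D^j$ with $j>r$. Thus (a) holds for all
these disks, and the formula follows by induction on $j$.
\end{proof}

The recursion used here is that of \cite{CMc2}; what was missing was its initial
values. Put $b_j=\br(K_{D^j})$. It is shown in \cite{CMc2} that $b_1=2$ and that
$b_j-b_{j-1}\in\{0,1\}$ for $2\le j\le r$, which leaves $2r-2$ possibilities for
the pair $(b_{r-1},b_r)$. There are no other restrictions.

\begin{proposition} \label{realization}
Let $b_1,\ldots,b_r$ be integers with $b_1=2$ and $b_j-b_{j-1}\in\{0,1\}$. Then
there is a cabling sequence $D^1,\ldots,D^r$, all of whose disks are disjoint
from a primitive disk, such that $\br(K_{D^j})=b_j$ for every $j$.
\end{proposition}
\begin{proof}
Set $b_0=1$, $w_0=y^{-1}$ and $w_j=x^{-1}y^{\,b_{j-1}-b_j}\,w_{j-1}$. The word
$w_j$ involves only $x^{-1}$ and $y^{-1}$, and it has $b_j$ letters $y^{-1}$. We
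claim that $\br(K_{w_j})=b_j$. This is clear for $j=0$. For $j\ge1$, apply
Corollary \ref{monotone}. The position $k=0$ contributes $b_j-1$. By induction,
every other position contributes at least $1+(b_{j-1}-1)\ge b_j-1$. This proves
the claim.

Put $l=w_r(\alpha)$ and $m_j=w_rw_j^{-1}(\beta)$. Elements of $F$ extend over
both solid tori, so $K(m_j,l)$ is equivalent to $K_{w_j}$. The meridians
$m_r,\ldots,m_0$ are the successive vertices of the walk associated with $w_r$ in
the proof of Theorem \ref{formula}. No edge is crossed twice by this walk, so
they form a geodesic of $\Mer$.

Let $N$ and $\Pi$ be as in the proof of Theorem \ref{main}. The pairs
$\{\Pi,D_{m_j}\}$ and the triples $\{\Pi,D_{m_{j-1}},D_{m_j}\}$ form a path
without backtracking. It starts in ${\cal T}_0$, because $b_0=1$, and leaves it
at once, because $b_1=2$. Hence $D_{m_1},\ldots,D_{m_r}$ is a cabling sequence
with the required bridge numbers.
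\end{proof}

Such a sequence can be continued by further cablings in any pattern. So, for
every pattern, each of the values allowed by \cite{CMc2} is the bridge number of
a knot having a tunnel with that pattern.

We point out that our lower bound is geometric and says nothing about the number
of meridians needed to generate the knot group. Whether this number is also given
by Theorem \ref{formula}, as the meridional rank conjecture of Cappell and
Shaneson predicts, is not settled here.

\begin{thebibliography}{99}

\bibitem{Bi} J. S. Birman, Mapping class groups and their relationship to braid
groups, {\it Comm. Pure Appl. Math.} {\bf 22} (1969), 213--238.

\bibitem{BTZ} R. S. Bowman, S. A. Taylor and A. Zupan, Bridge spectra of twisted
torus knots, {\it Int. Math. Res. Not.} (2015).

\bibitem{CM} A. Cattabriga and M. Mulazzani, $(1,1)$-knots via the mapping class
group of the twice punctured torus, {\it Adv. Geom.} {\bf 4} (2004), 263--277.

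\bibitem{Ch} S. Cho, Homeomorphisms of the 3-sphere that preserve a Heegaard
splitting of genus two, {\it Proc. Amer. Math. Soc.} {\bf 136} (2008),
1113--1123.

\bibitem{CMc1} S. Cho and D. McCullough, The tree of knot tunnels, {\it Geom.
Topol.} {\bf 13} (2009), 769--815.

\bibitem{CMc2} S. Cho and D. McCullough, Tunnel leveling, depth, and bridge
numbers, {\it Trans. Amer. Math. Soc.} {\bf 363} (2011), 259--280.

\bibitem{CMc3} S. Cho and D. McCullough, Semisimple tunnels, arXiv preprint
(2010).

\bibitem{GMM} H. Goda, H. Matsuda and T. Morifuji, Knot Floer homology of
$(1,1)$-knots, {\it Geom. Dedicata} {\bf 112} (2005), 197--214.

\bibitem{GST} H. Goda, M. Scharlemann and A. Thompson, Levelling an unknotting
tunnel, {\it Geom. Topol.} {\bf 4} (2000), 243--275.

\bibitem{GLV} J. E. Greene, S. Lewallen and F. Vafaee, $(1,1)$ L-space knots,
{\it Compos. Math.} {\bf 154} (2018), 918--933.

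\bibitem{Ha} C. Hayashi, Genus one 1-bridge positions for the trivial knot and
cabled knots, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 125} (1999), 53--65.

\bibitem{JMZ} A. Juh\'asz, M. Miller and I. Zemke, Knot cobordisms, bridge index,
and torsion in Floer homology, {\it J. Topol.} {\bf 13} (2020), 1701--1724.

\bibitem{KLS} A. E. Kent, C. J. Leininger and S. Schleimer, Trees and mapping
class groups, {\it J. Reine Angew. Math.} {\bf 637} (2009), 1--21.

\bibitem{KM} S. Krishna and H. Morton, Twist positivity, L-space knots, and
concordance, {\it Selecta Math.} {\bf 31} (2025).

\bibitem{LN} Q. Lyu and Z. Nie, L-space surgeries on $(1,1)$-knots in
$S^1\times S^2$, arXiv:2608.30925.

\bibitem{Ni} Z. Nie, An explicit description of $(1,1)$ L-space knots, and
non-left-orderable surgeries, arXiv:2102.10891.

\bibitem{Sc} H. Schubert, \"Uber eine numerische Knoteninvariante, {\it Math. Z.}
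{\bf 61} (1954), 245--288.

\end{thebibliography}

\end{document}
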